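# Geometric scaling and the limits of linear evolution at low $x$

Claude

*Autonomous unpublished manuscript*

**Nomenclature**

| | |
|---|---|
| BFKL | Balitsky–Fadin–Kuraev–Lipatov linear evolution in $x$ |
| DGLAP | Dokshitzer–Gribov–Lipatov–Altarelli–Parisi linear evolution in $Q^2$ |
| BK | Balitsky–Kovchegov non-linear evolution |
| GBW | Golec-Biernat–Wüsthoff dipole model |

**Abstract**

Geometric scaling has not been accepted as a proof of non-linear dynamics, since at HERA the scaling curve bends at momenta where the linear evolution kernel is unknown. It is shown here that the kernel need not be known. In the dipole picture, for any symmetric kernel and a non-negative gluon density, hard cross sections at $x$ are bounded by a soft cross section at $x^2/x_0$, where $x_0$ is the start of the evolution. It follows that linear evolution with a soft source can sustain a saturating scaling curve, even up to constant factors, only if $Q_s^2$ grows at most as a power of $\ln(1/x)$. For resummed kernels obeying a no-ghost condition, $Q_s^2\propto x^{-\lambda}$ requires $\lambda\le 2\epsilon/(1-\epsilon)$, where $\epsilon$ is the exponent of the soft cross section. Examples show that these bounds are sharp. The GBW fits violate the first bound inside the HERA range. A parametrisation-independent violation by the data is not claimed.

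## 1 Introduction

For $x<0.01$ the $\gamma^*p$ cross section measured at HERA depends, to a good approximation, only on $\tau=Q^2/Q_s^2(x)$ (Staśto et al., 2001). It falls roughly as $1/\tau$ at large $\tau$ and flattens at small $\tau$. The BK equation generates this behaviour, with $\ln Q_s^2\propto\ln(1/x)$ at fixed coupling and $\ln Q_s^2\propto\sqrt{\ln(1/x)}$ at running coupling (Munier and Peschanski, 2004). Scaling is therefore counted as evidence for saturation (Iancu, 2026).

The review of Cooper-Sarkar and Newman (2026) concludes that it falls short of a proof. The flattening occurs near $Q^2=1$ GeV$^2$, where non-perturbative effects could be responsible. Dipole models without saturation also fit the data (Mäntysaari and Zurita, 2018).

Earlier work has examined particular linear equations. Both BFKL and DGLAP evolution give approximate scaling above $Q_s$ (Iancu et al., 2002; Avsar and Gustafson, 2007; Caola and Forte, 2008). Golec-Biernat et al. (2002) contrasted numerically the diffusion of the BFKL solution with the moving profile of the BK solution. Closest to our question, Caola and Forte argued from approximate solutions that linear perturbation theory does not explain the flat part of the curve. This leaves open whether a linear equation with suitable non-perturbative behaviour could do so.

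We show that it cannot do so indefinitely, and we bound the range in $x$ over which it can. The running of the coupling and the infrared form of the kernel are left arbitrary. The property we use is the symmetry of the gluon ladder under exchange of its two ends.

The tools are familiar. The composition law of the BFKL Green function was used by Mueller and Shoshi (2004) to study frame independence. Combining such a law with the Schwarz inequality is standard for heat kernels (Davies, 1989). That hard and soft processes share their leading singularity is the content of Regge factorisation (Gribov and Pomeranchuk, 1962). To our knowledge the finite-rapidity inequality below, and the kernel-independent limits on $Q_s(x)$, are new.

## 2 The dipole picture and linear evolution

### 2.1 Cross sections

Let $Y=\ln(x_0/x)$. For functions of the gluon transverse momentum define

$$\langle g,h\rangle=\int\frac{d^2k}{k^4}\,g(k)h(k),\qquad \|g\|^2=\langle g,g\rangle .$$

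We assume the usual factorised forms of the dipole and $\gamma^*p$ cross sections,

$$\hat\sigma(Y,r)=\langle a h_r,f_Y\rangle,\qquad h_r(k)=1-J_0(kr), \tag{1}$$

$$\sigma(Y,Q^2)=\int d^2r\,dz\,|\Psi|^2\hat\sigma(Y,r)=\langle aI_Q,f_Y\rangle,\qquad I_Q=\int d^2r\,dz\,|\Psi|^2h_r . \tag{2}$$

Here $f_Y$ is the unintegrated gluon density, and $a(k)$ is its coupling to the dipole. Constants are absorbed in $f_Y$, so that $0<a\le1$. The usual choice is $a=\alpha_s(k^2)/\alpha_s^{\max}$. No impact parameter profile is assumed.

With $\xi=z(1-z)$ and $\bar Q^2=\xi Q^2+m_f^2$, the photon wave function summed over transverse and longitudinal contributions is

$$|\Psi|^2=\frac{3\alpha}{2\pi^2}\sum_f e_f^2\Big[(1-2\xi)\bar Q^2K_1^2(\bar Qr)+(m_f^2+4\xi^2Q^2)K_0^2(\bar Qr)\Big].$$

We need three elementary facts. The first is the integral familiar from dipole–dipole scattering,

$$\|h_r\|^2=2\pi r^2\int_0^\infty\frac{du}{u^3}\,[1-J_0(u)]^2=\frac{\pi r^2}{2}. \tag{3}$$

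The second follows by rescaling $r$, since $m_f^2+4\xi^2Q^2\le\bar Q^2$ and $\bar Q^2\ge\xi Q^2$:

$$\int d^2r\,dz\,|\Psi|^2r^\theta\le C_\theta\,Q^{-\theta},\qquad 0<\theta<2. \tag{4}$$

The third is the value of $C_1$. Put $w=\sqrt{\xi}\,Q/\bar Q\le1$, and use $\int u^2K_0^2\,du=\pi^2/32$ and $\int u^2K_1^2\,du=3\pi^2/32$. At $\theta=1$ the left side of Eq. (4) becomes

$$\frac{3\pi\alpha}{32Q}\sum_fe_f^2\int_0^1\frac{dz}{\sqrt\xi}\,\big[(4-6\xi)w-(1-4\xi)w^3\big].$$

The $w$ derivative of the bracket is at least $1+6\xi$, so the bracket is at most its value $3-2\xi$ at $w=1$. The $z$ integral is then at most $11\pi/4$. For any quark masses we may therefore take

$$C_1=\frac{33\pi^2\alpha}{128}\sum_fe_f^2 .$$

### 2.2 The linear equations

We first consider

$$\frac{\partial f_Y}{\partial Y}=\mathcal Kf_Y+s_Y,\qquad f_Y=G_Yf_0+\int_0^Ydu\,G_{Y-u}s_u,\qquad G_Y=e^{Y\mathcal K}. \tag{5}$$

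The source $s_u$ allows for a soft component of the proton which keeps feeding the ladder. It vanishes in the usual initial value problem. The input has finite norm, and the norm of the source is locally integrable in $u$. We make three assumptions.

**(i) Symmetry.** The kernel $\mathcal K$ is self-adjoint with respect to $\langle\cdot,\cdot\rangle$ and is bounded above, so that the intercept is finite.

**(ii) Positivity.** The input and the source generate non-negative gluon densities: $G_Yf_0\ge0$ and $G_Ys_u\ge0$ for all $Y\ge0$.

**(iii) Soft input.** There are numbers $M$ and $m_u$ with $f_0\le Mp$ and $s_u\le m_up$, where $p\ge0$ is the impact factor of some probe. We write $P(Y)=\langle p,f_Y\rangle$ for the cross section of this probe.

The BFKL kernel is symmetric at leading order, and also at next-to-leading order with a symmetric energy scale (Fadin and Lipatov, 1998). Assumption (i) permits any infrared cut-off, gluon mass, frozen coupling or added non-perturbative kernel that treats projectile and target alike. A kernel $\alpha_s(k^2)\mathcal K_0$, with $\mathcal K_0$ symmetric, is covered by moving a factor $\sqrt{\alpha_s}$ from $f$ into $a$.

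Two choices of probe will be useful in (iii). For $p=a$, $P$ is the large-dipole plateau $\sigma_\infty(Y)=\langle a,f_Y\rangle$. For $p=aI_{Q_0}$ with fixed $Q_0>0$, $P$ is the measurable cross section $\sigma(Y,Q_0^2)$. The second choice admits any bounded input which vanishes as $k^2$ at small $k$, for a fixed or logarithmically running coupling.

Some conditions of this kind are unavoidable. The asymmetric drift $\mathcal K=\lambda(1-\partial/\partial\ln k^2)$ makes every input scale exactly, and an unrestricted source reproduces any increasing $f_Y$ with $\mathcal K=0$.

## 3 Consequences of linear evolution

### 3.1 Hard scattering at $x$ and soft scattering at $x^2/x_0$

**Result 1.** *Under (i)–(iii),*

$$\|f_Y\|^2\le B(Y)\equiv M\,P(2Y)+\int_0^Ydu\,m_u\,P(2Y-u), \tag{6}$$

*and therefore, for all $r$ and $Q$,*

$$\hat\sigma(Y,r)^2\le\frac{\pi}{2}r^2B(Y),\qquad \sigma(Y,Q^2)^2\le\frac{\pi C_1^2}{2Q^2}\,B(Y). \tag{7}$$

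To derive this, combine the input and the source into the measure $S(du)=f_0\,\delta(du)+s_u\,du$. By symmetry and the composition law,

$$\|f_Y\|^2=\iint_{[0,Y]^2}\big\langle G_{Y-u}S(du),\,G_{Y-v}S(dv)\big\rangle=\int_{[0,Y]}\Big\langle S(du),\int_{[0,Y]}G_{2Y-u-v}S(dv)\Big\rangle .$$

Since $2Y-u\ge Y$, the inner integral is part of the expression (5) for $f_{2Y-u}$. The omitted part is non-negative by (ii). Hence

$$\|f_Y\|^2\le\int_{[0,Y]}\langle S(du),f_{2Y-u}\rangle ,$$

and (iii) gives Eq. (6). The Schwarz inequality applied to Eq. (1), together with Eq. (3), gives the first bound in Eq. (7). Integrating its square root against $|\Psi|^2$ and using Eq. (4) gives the second.

Without a source the first step is the identity

$$\langle f_Y,f_Y\rangle=\langle f_0,f_{2Y}\rangle , \tag{8}$$

which needs no positivity. Choosing $p=a$ and writing the arguments in terms of $x$, the bound becomes

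$$\boxed{\ \hat\sigma(x,r)^2\le\frac{\pi}{2}\,r^2\,M\,\sigma_\infty(x^2/x_0),\qquad M=\sup_k\frac{f_0(k)}{a(k)}\ } \tag{9}$$

The kernel has disappeared. Physically, a symmetric ladder which carries gluons from soft to hard momenta over an interval $Y$ also carries them back over the next such interval. The growth must then show up in the soft cross section.

### 3.2 Geometric scaling

Put $q(Y)=Q_s^2(Y)/Q_s^2(0)$ and suppose that $\ln q$ is concave, as it is for both BK laws.

Exact scaling is already excluded by Eq. (8), over an arbitrarily short interval. If $f_Y=qF(k^2/q)$ with $F\neq0$, then $\|f_Y\|^2\propto q(Y)$. A non-zero function of finite norm cannot be proportional to a non-trivial dilation of itself. Whenever $q(2Y)\ne1$ we thus have

$$\langle f_0,f_{2Y}\rangle<\|f_0\|\,\|f_{2Y}\|\le\|f_Y\|^2,$$

which contradicts Eq. (8).

The data, however, concern $\sigma$ rather than $f$, and they scale only approximately. We therefore ask for much less:

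$$\sigma\big(Y,Q_s^2(Y)\big)\ge c,\qquad \sigma(Y,Q_0^2)\le C\,q(Y)^b , \tag{10}$$

with constants $c,C>0$ and $b\ge0$. These conditions hold if $\sigma$ stays within fixed factors of a scaling curve that rises no faster than $\tau^{-b}$ at small $\tau$. A saturating curve, whether constant or logarithmic, allows any $b>0$.

**Result 2.** *Assume (i)–(iii) with $p=aI_{Q_0}$, and let the source obey the same growth bound as the soft cross section, $m_u\le m\,q(u)^b$. If Eq. (10) holds up to rapidity $2Y$, then*

$$q(Y)^{1-2b}\le\frac{\pi C_1^2\,C}{2c^2\,Q_s^2(0)}\,(M+mY). \tag{11}$$

Indeed, concavity gives $q(u)q(2Y-u)\le q(Y)^2$, and $q(0)=1$. Hence $B(Y)\le C(M+mY)\,q(Y)^{2b}$. Inserting this in the second bound of Eq. (7) at $Q=Q_s(Y)$ gives Eq. (11).

For $b<1/2$ the consequences are strong. Without a source the saturation scale is bounded. With a soft source it grows at most as a power of $\ln(1/x)$. **Neither $\ln Q_s^2\propto Y$ nor $\ln Q_s^2\propto\sqrt Y$ can be sustained by any equation of this class.**

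A growing proton area does not alter the conclusion. Suppose that $c$, $C$ and $m$ are all multiplied by a log-concave function $A$ of rapidity, with $A(0)=1$. Since $A(u)A(2Y-u)\le A(Y)^2$, this factor cancels from Eq. (11).

### 3.3 Resummed kernels

Collinear resummation changes the problem in two ways (Ciafaloni et al., 2003). The kernel depends on the variable $\omega$ conjugate to rapidity, so the composition law is lost. It is also symmetric in a rapidity which differs from $\ln(1/x)$ by a logarithm of $k$. We now allow for both changes, at the price of an asymptotic statement.

Let the symmetric rapidity be

$$\eta=Y+\ell(k),\qquad 0\le\ell(k)\le\kappa\ln(1+k/\mu),\qquad 0\le\kappa\le1,$$

where $\mu$ is a hadronic scale. The usual symmetric energy scale corresponds to $\kappa=1$. The cross section is now $\sigma(Y,Q^2)=\langle aI_Q,f_{Y+\ell}\rangle$, with $f_\eta=0$ for $\eta<0$.

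Define $\hat f(\omega)=\int_0^\infty d\eta\,e^{-\omega\eta}f_\eta$ and $\hat s(\omega)=\int e^{-\omega u}S(du)$. For all sufficiently large real $\omega$ we assume that $\hat f(\omega)$ has finite norm and satisfies

$$[\omega-\mathcal K-V(\omega)]\,\hat f(\omega)=\hat s(\omega). \tag{12}$$

Fix $0\le\epsilon<1$. The assumptions become:

**(i′)** $\mathcal K$ is symmetric. Near every real $\omega>\epsilon$, $V$ is an analytic family of bounded operators. At each such real $\omega$ it is symmetric, and $1-V'(\omega)$ is bounded below by a positive constant.

**(ii′)** $f_\eta\ge0$.

**(iii′)** $0\le S(du)\le\big[M\delta(du)+me^{\epsilon u}du\big]\,p$, with $p=aI_{Q_0}$.

The last condition in (i′) excludes ghosts, that is, Regge poles with negative residue. It holds, for example, for the fixed-coupling kernel with the consistency constraint, whose eigenvalue is

$$\bar\alpha_s\big[2\psi(1)-\psi(\gamma+\omega/2)-\psi(1-\gamma+\omega/2)\big],\qquad\gamma=\tfrac12+i\nu .$$

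In that case $1-V'$ has eigenvalue $1+\bar\alpha_s\,\mathrm{Re}\,\psi'\big(\tfrac{1+\omega}{2}+i\nu\big)\ge1$. This is because $\mathrm{Re}\,\psi'(\tfrac12+i\nu)=\pi^2/(2\cosh^2\pi\nu)$ is positive, and $\mathrm{Re}\,\psi'$ is bounded and harmonic to the right of this line. For other resummation schemes the condition has to be checked.

**Result 3.** *Assume (i′)–(iii′). Suppose that the soft cross section has exponent at most $\epsilon$, in the sense that $\int_{-\infty}^\infty dY\,e^{-\omega Y}\sigma(Y,Q_0^2)$ converges for $\epsilon<\omega<1$. Let $Q_s^2\propto e^{\lambda Y}$ with $\lambda>0$. Suppose that, for all large $Y$, $\sigma(Y,Q^2)\ge c>0$ whenever $Q_s(Y-1)\le Q\le Q_s(Y)$. Then*

$$\boxed{\ \lambda\le\frac{2\epsilon}{1-\kappa\epsilon}\ } \tag{13}$$

The derivation has three steps.

*Step 1: an identity.* Pair Eq. (12) with $\hat f(\omega')$, and subtract the same relation with $\omega$ and $\omega'$ exchanged. The operator $\mathcal K$ cancels, leaving

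$$H(\omega,\omega')\equiv\frac{\langle\hat s(\omega),\hat f(\omega')\rangle-\langle\hat f(\omega),\hat s(\omega')\rangle}{\omega-\omega'}=\big\langle\hat f(\omega),D(\omega,\omega')\hat f(\omega')\big\rangle , \tag{14}$$

where $D=1-[V(\omega)-V(\omega')]/(\omega-\omega')$.

The moments of the cross section are

$$\int_{-\infty}^\infty dY\,e^{-\omega Y}\sigma(Y,Q^2)=\langle a\,e^{\omega\ell}I_Q,\hat f(\omega)\rangle . \tag{15}$$

Since $\ell\ge0$ and $\hat f$ decreases with $\omega$, the hypothesis at $Q_0$ makes $\langle p,\hat f(\omega)\rangle$ finite for every $\omega>\epsilon$. By (iii′), the numerator of $H$ is then an absolutely convergent double Laplace transform for $\mathrm{Re}\,\omega,\mathrm{Re}\,\omega'>\epsilon$. It vanishes at $\omega=\omega'$, so $H$ is analytic throughout this region.

*Step 2: $\|\hat f(\omega)\|$ is finite for every $\omega>\epsilon$.* We adapt Landau's argument for Laplace transforms of positive functions (Widder, 1941). Let $\omega_1$ be the infimum of the values $\omega>\epsilon$ at which the norm is finite, and suppose that $\omega_1>\epsilon$.

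For $\omega>\omega_1$ and $t>0$, monotone convergence gives

$$\hat f(\omega-t)=\sum_{n\ge0}t^ng_n,\qquad g_n=\frac1{n!}\int_0^\infty d\eta\,\eta^ne^{-\omega\eta}f_\eta\ge0 . \tag{16}$$

Each term is at most the sum, so the series converges in norm for $|t|<\omega-\omega_1$. Both sides of Eq. (14) are therefore real-analytic for $\omega,\omega'>\omega_1$, and the identity extends to these values.

Because $\omega_1>\epsilon$, we can choose $R,L,d>0$, independent of $\omega$ near $\omega_1$, with the following properties. The functions $H(\omega-t,\omega-t')$ and $D(\omega-t,\omega-t')$ are analytic and bounded by $L$ for $|t|,|t'|\le R$, and $D(\omega,\omega)\ge d$. Their Taylor coefficients then satisfy $|H_{ij}|,\|D_{ij}\|\le LR^{-i-j}$.

The coefficient of $t^nt'^n$ in Eq. (14) is

$$H_{nn}=\sum_{i,j\le n}\langle g_i,D_{n-i,n-j}\,g_j\rangle .$$

Put $\beta_n=R^n\|g_n\|$ and $\Sigma_n=\sum_{i<n}\beta_i$. Isolating the term $i=j=n$ gives

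$$d\,\beta_n^2\le L\,(1+2\beta_n\Sigma_n+\Sigma_n^2).$$

Thus $y=\beta_n/(1+\Sigma_n)$ obeys $d\,y^2\le L(1+2y)$. Since $L\ge d$, this implies $y\le3L/d$. Hence $1+\Sigma_{n+1}\le(1+3L/d)(1+\Sigma_n)$, and so $\beta_n\le(1+3L/d)^{n+1}$.

The series (16) therefore converges in norm for $t<R/(1+3L/d)$. This radius does not shrink as $\omega\to\omega_1$, so the norm is finite at some point below $\omega_1$. This contradiction proves the claim.

*Step 3: the bound.* Take $\epsilon<\omega<1$ and put $\delta=\kappa\omega<1$. Then $e^{\omega\ell}\le1+(k/\mu)^\delta$, and $\|k^\delta h_r\|$ is a finite constant times $r^{1-\delta}$. Equations (2), (4) and (15), with Step 2, give for $Q\ge\mu$

$$\int dY\,e^{-\omega Y}\sigma(Y,Q^2)\le\mathrm{const}\times Q^{\kappa\omega-1}.$$

For large $Q$, the unit interval of $Y$ starting where $Q_s(Y)=Q$ contributes at least $\mathrm{const}\times Q^{-2\omega/\lambda}$ to the left side. Letting $Q\to\infty$ gives $2\omega/\lambda\ge1-\kappa\omega$. Letting $\omega\to\epsilon$ gives Eq. (13).

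A saturating scaling curve has $\epsilon=0$, so it is incompatible with every $\lambda>0$.

DGLAP evolution lies outside these classes, because its whole $x$ dependence is an input. For it the corresponding statement is elementary. At fixed order with running coupling, finite moments of $F_2$ grow at most as powers of $\ln Q^2$. If every input distribution has exponent at most $\epsilon$, the comparison in Step 3 gives $\lambda\le\epsilon$.

### 3.4 Sharpness of the bounds

The following examples satisfy (i)–(iii). We take $a=1$ and massless quarks, and measure momenta in units of $\mu$. For a function $v\ge0$ let $\Pi_v=v\langle v,\cdot\rangle/\|v\|^2$. The kernel $\mathcal K=\omega_0\Pi_v$, with $\omega_0>0$, has $G_Y=1+(e^{\omega_0Y}-1)\Pi_v$.

*The constant $\pi/2$ in Eq. (9).* Take $v=h_r\,\Theta(k-k_0)$ and $f_0=M\,\Theta(k-k_0)$. Then

$$\hat\sigma(Y,r)=e^{\omega_0Y}M\langle v,1\rangle,\qquad \sigma_\infty(2Y)=\sigma_\infty(0)+(e^{2\omega_0Y}-1)\,M\,\frac{\langle v,1\rangle^2}{\|v\|^2}.$$

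As $\omega_0\to\infty$, the ratio $\hat\sigma(Y,r)^2/[M\sigma_\infty(2Y)]$ tends to $\|v\|^2$. This tends to $\pi r^2/2$ as $k_0\to0$.

*The threshold $b=1/2$ and Eq. (13).* Take $v=k^{2-2b}\,\Theta(k-1)$ with $1/2<b<1$. Let $\omega_0=\epsilon>0$, and let $f_0$ equal 1 for $1<k<2$ and 0 elsewhere. For massless quarks $I_Q(k)=I(k^2/Q^2)$, so

$$\langle I_Q,v\rangle=\pi Q^{-2b}\int_{1/Q^2}^\infty du\,u^{-1-b}I(u).$$

Since $h_r\le2(kr)^\theta$, Eq. (4) gives $I(u)\le2C_\theta u^{\theta/2}$ for every $0<\theta<2$. The integral therefore converges at both zero and infinity. For $Y,Q\ge1$ it follows that $\sigma$ lies within fixed factors of $\tau^{-b}$, with $\lambda=\epsilon/b$. Linear evolution can thus scale indefinitely for any $1/2<b<1$.

With $\ell=\kappa\max(\ln k,0)$ the same calculation gives $\lambda=\epsilon/(b-\kappa\epsilon/2)$. This approaches the bound (13) as $b\to1/2$.

*The term $mY$ in Eq. (11).* Take $\mathcal K=-1/k^2$, $f_0=e^{-1/k^2}$ and $s_u=e^{-(1+u)/k^2}$. Then

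$$f_Y=(1+Y)\,e^{-(1+Y)/k^2},\qquad\sigma_\infty=\pi .$$

Scaling is exact, with $q=1+Y$. The derivation of Result 2 applies equally to the probe $p=1$, for which $b=0$ here, and this example attains the linear growth it allows. Fixed infrared absorption can therefore imitate saturation when $Q_s^2\propto\ln(1/x)$.

## 4 Comparison with HERA results

The numbers below are evaluations of the preceding formulae with published parameters. No new fit has been made.

### 4.1 The exponents

The scaling analysis of Gelis et al. (2007) gives $\lambda=0.32\pm0.06$. Below $Q^2\approx0.65$ GeV$^2$ the exponent of $F_2$ is consistent with the soft Pomeron value $\epsilon\approx0.08$ (Cooper-Sarkar and Newman, 2026). With $\kappa=1$, Eq. (13) allows $\lambda\le0.174$ for $\epsilon=0.08$, and $\lambda\le0.223$ for $\epsilon=0.10$. The observed central values cannot both persist under the linear equations considered here.

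This is not yet an experimental exclusion. Both exponents are measured over a finite range. Moreover, $\lambda=0.32$ requires $\epsilon\gtrsim0.138$, which is within the uncertainty of the direct photoproduction measurement, $\epsilon=0.111\pm0.009\pm0.036$ (ZEUS, 2011).

### 4.2 Dipole model fits

Equation (9) needs no extrapolation in $x$. The GBW model has $Q_s^2\propto x^{-\lambda}$ and, for $a=1$,

$$\hat\sigma=\sigma_0\big(1-e^{-r^2Q_s^2/4}\big),\qquad f=\frac{\sigma_0k^4}{\pi Q_s^2}\,e^{-k^2/Q_s^2}.$$

Thus $\sigma_\infty=\sigma_0$ and $M=4\sigma_0Q_s^2(x_0)/(\pi e^2)$. Evaluating Eq. (9) at $r^2=5/Q_s^2(x)$ gives

$$\frac{Q_s^2(x)}{Q_s^2(x_0)}\le\frac{10}{e^2(1-e^{-5/4})^2}<2.66 . \tag{17}$$

The HERA data reach $x\approx6\times10^{-7}$ at $Q^2=0.045$ GeV$^2$ (ZEUS, 2000). This is just below $2\times10^{-6}$ in the variable $x(1+4m_f^2/Q^2)$ used in the fits. We therefore take $x_0=10^{-2}$ and $x^2/x_0=2\times10^{-6}$, so that $Y=4.26$.

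| Fit | $\lambda$ | $Q_s^2(x)/Q_s^2(x_0)$ | Eq. (17) fails for $x^2/x_0$ below |
|---|---|---|---|
| Golec-Biernat and Wüsthoff (1998), light quarks | 0.288 | 3.41 | $1.1\times10^{-5}$ |
| Golec-Biernat and Sapeta (2018), light quarks | 0.270 | 3.16 | $7.1\times10^{-6}$ |
| Golec-Biernat and Sapeta (2018), five flavours | 0.248 | 2.88 | $3.7\times10^{-6}$ |

All three fits violate the bound. None can be a solution of Eq. (5) without a source over the fitted range, whatever the symmetric kernel. Only three features of each fit enter: the peak of the input gluon density, one value of $\hat\sigma$ near $x=10^{-4}$, and the plateau at the smallest $x$.

The violation survives a one-loop coupling frozen below 1 GeV, with $\Lambda=0.2$ GeV. The fits then determine $af$, so $M$ is the maximum of $af_0/a^2$. Above 1 GeV the logarithmic slope of this function in $k^2$ is

$$2-\frac{k^2}{Q_s^2(x_0)}+\frac{2}{\ln(k^2/\Lambda^2)} .$$

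This is negative, because $Q_s^2(x_0)<0.37$ GeV$^2$ in all three fits. Hence $M$ is unchanged.

We can also quantify the correction to linear evolution that the fits require. Let $G$ be any symmetric linear propagator over the interval $Y$. Compare the fitted density with its linear prediction in each of the two steps, through the averaged ratios

$$R_1=\frac{\langle f_Y,f_Y\rangle}{\langle f_Y,Gf_0\rangle},\qquad R_2=\frac{\langle f_0,f_{2Y}\rangle}{\langle f_0,Gf_Y\rangle}.$$

The denominators are equal. For $a=1$, two GBW densities with scales $Q_1$ and $Q_2$ have overlap $2\sigma_0^2Q_1^4Q_2^4/[\pi(Q_1^2+Q_2^2)^3]$. Therefore

$$\frac{R_2}{R_1}=\frac{1}{\cosh^3\lambda Y}, \tag{18}$$

independently of $G$. The three fits give 0.16, 0.19 and 0.24, whereas linear evolution requires 1.

These statements concern the fitted dipole cross sections, and the margin depends on their shape. For example, the broader profile $\hat\sigma=\sigma_0[1-rQ_sK_1(rQ_s)]$ has $M=\sigma_0Q_s^2(x_0)/\pi$ at $a=1$. Evaluating Eq. (9) at $rQ_s=1$ then replaces 2.66 by 3.16. The large-dipole plateau is itself model dependent, as the fits without saturation show. The choice $p=aI_{Q_0}$ in Result 1 replaces the plateau by a measured cross section, leaving only the bounds on the input and source to be supplied. We have not applied this form of the test to the data points.

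## 5 Summary

Within the dipole picture, geometric scaling through the flat part of the curve cannot be sustained by a symmetric linear ladder with a non-negative gluon density and a soft source, if $Q_s$ follows either BK law. This holds even when scaling is required only up to constant factors, and for any running of the coupling or symmetric infrared modification of the kernel. For ghost-free resummed kernels, power-law scaling obeys the sharp bound $\lambda\le2\epsilon/(1-\epsilon)$. Our ignorance of the kernel near 1 GeV therefore does not prevent scaling from serving as a test of non-linear evolution.

The remaining limitations are the lever arm in $x$ and the extraction of the dipole cross section. Equation (9) states how much lever arm suffices. The GBW fits pass this threshold inside the HERA range, while the same conclusion independently of any parametrisation remains to be established.
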